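\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[scale=0.71]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cutting convex curves with the Cauchy--Binet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen, Kincses and Rold\'an-Pensado proved that the segments joining corresponding points of two oppositely oriented convex curves in $\R^d$ can all be cut by one hyperplane. We give a short proof, consisting of the Cauchy--Binet formula and two straight-line homotopies. The argument also gives their more general theorem on point sets with opposite order-types, under a weaker hypothesis.
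\end{abstract}

\maketitle

\section{Introduction}

Hajnal, Szab\'o and Totik \cite{HST} discovered the following fact: \emph{when the vertices of two convex $n$-gons in the plane are numbered cyclically, one clockwise and the other counterclockwise, some line meets all $n$ segments that join equally numbered vertices.} They asked what happens in higher dimensions, and Holmsen, Kincses and Rold\'an-Pensado \cite{HKR} answered with a theorem on convex curves in $\R^d$.

The proof in \cite{HKR} encodes two finite point sets as cell decompositions of a sphere. By the equivalence of the chirotope and covector descriptions of an oriented matroid, these decompositions have isomorphic face posets. A homeomorphism between them is built one skeleton at a time, and its degree is computed on a simplicial cell, which exists by a theorem of Shannon \cite{Sha}. A fixed point of the homeomorphism gives the hyperplane, and infinite sets are treated by a limiting argument.

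From that proof we keep the passage to vectors in $\R^{d+1}$ and the idea of finding an obstruction in the degree of a map of the sphere. The rest is replaced by one explicit formula. No cell decompositions, oriented matroids or simplicial cells are needed, finite and infinite sets are handled together, and the only degrees that occur are those of linear maps.

\medskip

Let $d\ge 1$. A continuous map $C\colon[0,1]\to\R^d$ is a \emph{convex curve} if no hyperplane contains $C(t)$ for more than $d$ values of $t$. For a \emph{closed} convex curve one has $C(0)=C(1)$, and only the values $t\in[0,1)$ are counted. The standard examples are $t\mapsto(t,t^2,\dots,t^d)$ and, in the closed case, a circle in the plane. For points $a_0,\dots,a_d\in\R^d$ write
\[
 \Delta(a_0,\dots,a_d)=\det\begin{bmatrix} a_0&\cdots&a_d\\ 1&\cdots&1\end{bmatrix}.
\]
This number is zero exactly when the points lie on a common hyperplane. So if $C$ is a convex curve, closed or not, then $\Delta(C(t_0),\dots,C(t_d))$ has no zero on the connected set $0\le t_0<\dots<t_d<1$. Its constant sign there is the \emph{orientation} of $C$.

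Here is the result to be proved.

\begin{theorem}[Holmsen, Kincses and Rold\'an-Pensado]\label{curves}
If two convex curves $C_1,C_2$ in $\R^d$, closed or not, are oppositely oriented, then some hyperplane $H$ meets the segment $C_1(t)C_2(t)$ for every $t\in[0,1]$. Equivalently, neither open side of $H$ contains both $C_1(t)$ and $C_2(t)$ for any $t$.
\end{theorem}

As in \cite{HKR}, we obtain it from a statement about arbitrary point sets, Theorem \ref{points} below.

\section{Order-types}

Let $A,B\subset\R^d$. A bijection $\gamma\colon A\to B$ \emph{reverses the order-type} if
\[
 \sgn\Delta(a_0,\dots,a_d)=-\sgn\Delta(\gamma(a_0),\dots,\gamma(a_d))
\]
for all $a_0,\dots,a_d\in A$. Theorem 2.1 of \cite{HKR} says that if $A$ and $B$ affinely span $\R^d$ and $\gamma$ is such a bijection, then one hyperplane meets all the segments $a\gamma(a)$. We will only need that corresponding simplices never have the same non-zero orientation, and that the orientations are opposite at least once.

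\begin{theorem}\label{points}
Let $(a_i,b_i)_{i\in I}$ be a finite or infinite family of pairs of points in $\R^d$. Suppose that
\begin{equation}\label{weak}
 \Delta(a_{i_0},\dots,a_{i_d})\cdot\Delta(b_{i_0},\dots,b_{i_d})\le 0
 \qquad\text{for all } i_0,\dots,i_d\in I,
\end{equation}
and that the inequality is strict for at least one choice of indices. Then some hyperplane meets every segment $a_ib_i$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{HKR}. Indeed, the pairs $(a,\gamma(a))$, $a\in A$, satisfy \eqref{weak}, and any $d+1$ affinely independent points of $A$ make the inequality strict. The hypothesis here is weaker, since it allows an affinely dependent tuple to be matched with an independent one.
\end{remark}

\begin{remark}
Sign conditions of the form \eqref{weak}, and their use together with the Cauchy--Binet formula as in \eqref{CB} below, are well known in the study of injectivity of polynomial maps. See Craciun, Garc\'ia-Puente and Sottile \cite{CGS}, who build on work of Craciun and Feinberg, and M\"uller et al.\ \cite{MFRCSD}. Our contribution is the choice of weights in \eqref{map}, which turns this computation into a transversal theorem.
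\end{remark}

Theorem \ref{points} is proved in the next section. To deduce Theorem \ref{curves}, apply it to the pairs $(C_1(t),C_2(t))$ with $t\in[0,1)$. The product in \eqref{weak} is zero if a parameter is repeated. Otherwise it is negative, because sorting the parameters multiplies both factors by the same sign. The hyperplane we get also meets $C_1(1)C_2(1)$, by continuity.

\section{Proof of Theorem \ref{points}}

We work with column vectors in $\R^{d+1}$, and write $\Ss^d$ for the unit sphere. One fact from topology is used.

\begin{quote}
$(*)$ \emph{If $M$ is a real $(d+1)\times(d+1)$ matrix with $\det M<0$, then $x\mapsto x$ and $x\mapsto Mx$ are not homotopic as maps $\Ss^d\to\R^{d+1}\setminus\{0\}$.}
\end{quote}

\noindent
This is the textbook statement that the identity has degree $1$, while $x\mapsto Mx/\lVert Mx\rVert$, like a reflection, has degree $-1$; see \cite[Section 2.2]{Hat}. The linear form of Theorem \ref{points} reads as follows.

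\begin{theorem}\label{vectors}
Let $P$ be a set of pairs $(v,w)$ of vectors in $\R^{d+1}$. Suppose that
\begin{equation}\label{minors}
 \det[v_0,\dots,v_d]\cdot\det[w_0,\dots,w_d]\le0
 \qquad\text{for all } (v_0,w_0),\dots,(v_d,w_d)\in P,
\end{equation}
with strict inequality at least once. Then there is an $x\in\Ss^d$ such that $\langle x,v\rangle\langle x,w\rangle\le 0$ for all $(v,w)\in P$.
\end{theorem}

\begin{proof}
Suppose not. Then the open sets $\{x:\langle x,v\rangle\langle x,w\rangle>0\}$, $(v,w)\in P$, cover $\Ss^d$. Choose finitely many pairs $(v_1,w_1),\dots,(v_n,w_n)\in P$ whose sets already cover it, and include among them $d+1$ pairs for which \eqref{minors} is strict.

\emph{A family of matrices.}\\
For $\lambda\in\R^n$ let $M(\lambda)=\sum_{i=1}^n\lambda_i\,v_iw_i^T$. This is the product of $[\lambda_1v_1,\dots,\lambda_nv_n]$ and $[w_1,\dots,w_n]^T$. Whenever all the $\lambda_i$ are positive, the Cauchy--Binet formula therefore gives
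\begin{equation}\label{CB}
 \det M(\lambda)=\sum_{i_0<\dots<i_d}\lambda_{i_0}\cdots\lambda_{i_d}\,
 \det[v_{i_0},\dots,v_{i_d}]\,\det[w_{i_0},\dots,w_{i_d}]<0 .
\end{equation}

\emph{Two homotopies.}\\
Define a continuous map $f\colon\Ss^d\to\R^{d+1}$ by
\begin{equation}\label{map}
 f(x)=M(\lambda(x))\,x,\qquad\text{where}\quad
 \lambda_i(x)=\max\bigl\{0,\ \langle x,v_i\rangle\langle x,w_i\rangle\bigr\}.
\end{equation}
By the covering property, at each $x$ some $\lambda_i(x)$ is positive. Hence
\[
 \langle x,f(x)\rangle=\sum_{i=1}^n\lambda_i(x)\langle x,v_i\rangle\langle x,w_i\rangle=\sum_{i=1}^n\lambda_i(x)^2>0,
\]
so the closed segment from $x$ to $f(x)$ avoids the origin. Next, put $\one=(1,\dots,1)$. For $0<s\le1$ all entries of $(1-s)\lambda(x)+s\one$ are positive, so by \eqref{CB},
\[
 (1-s)f(x)+sM(\one)x=M\bigl((1-s)\lambda(x)+s\one\bigr)\,x\ne0 .
\]
Thus the segment from $f(x)$ to $M(\one)x$ avoids the origin too. Moving along the two segments in turn is a homotopy from $x\mapsto x$ to $x\mapsto M(\one)x$ in $\R^{d+1}\setminus\{0\}$. Since $\det M(\one)<0$, this contradicts $(*)$.
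\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
Apply Theorem \ref{vectors} to the pairs $\bigl((a_i,1),(b_i,1)\bigr)$, and write the resulting unit vector as $x=(u,c)$ with $u\in\R^d$ and $c\in\R$. The affine function $h(p)=\langle u,p\rangle+c$ satisfies $h(a_i)h(b_i)\le0$ for every $i$. We have $u\neq0$, for otherwise these products would equal $c^2=1$. So $\{h=0\}$ is a hyperplane, and it meets every segment $a_ib_i$.
\end{proof}

This completes the proofs of Theorems \ref{curves} and \ref{points}.

\medskip

The auxiliary Theorem 3.1 of \cite{HKR}, on finite vector configurations, has a slightly sharper conclusion than Theorem \ref{vectors}: the two inner products have exactly opposite signs, so they can only vanish together. This was not needed above, but it too follows from Theorem \ref{vectors}, applied to a suitable infinite set. The perturbations used for this are the familiar lexicographic extensions; see \cite[Section 7.2]{BLSWZ}. Call a set of pairs \emph{reversing} if any $d+1$ of its members satisfy $\sgn\det[v_0,\dots,v_d]=-\sgn\det[w_0,\dots,w_d]$.

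\begin{corollary}[{\cite[Theorem 3.1]{HKR}}]
If $\{(v_1,w_1),\dots,(v_n,w_n)\}$ is reversing and the $v_i$ span $\R^{d+1}$, then some $x\in\Ss^d$ satisfies $\sgn\langle x,v_i\rangle=-\sgn\langle x,w_i\rangle$ for all $i$.
\end{corollary}

\begin{proof}
A finite reversing set that contains the given pairs remains reversing when we add
\[
 p_{ij}(\varepsilon)=(v_i+\varepsilon v_j,\ w_i+\varepsilon w_j),
\]
provided $|\varepsilon|$ is small enough. Indeed, if a tuple contains the new pair more than once, both of its determinants vanish. If it contains the new pair once, its determinants are $\alpha+\varepsilon\alpha'$ and $\beta+\varepsilon\beta'$, where $\sgn\alpha=-\sgn\beta$ and $\sgn\alpha'=-\sgn\beta'$. They have opposite signs, or both vanish, for all $\varepsilon$ if $\alpha=0$ and for small $|\varepsilon|$ otherwise. There are only finitely many tuples to consider.

Add such pairs one after another, with $0<|\varepsilon|<1/k$ at step $k$, using each combination of $i$, $j$ and $\sgn\varepsilon$ infinitely often. The union $P$ is reversing, and for all $i,j$ it contains $p_{ij}(\varepsilon)$ for arbitrarily small $\varepsilon$ of either sign. Since the $v_i$ span $\R^{d+1}$, Theorem \ref{vectors} applies to $P$ and gives a point $x$. Put $y_i=\langle x,v_i\rangle$ and $z_i=\langle x,w_i\rangle$, so that $y_iz_i\le0$.

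Suppose that $y_i=0\ne z_i$, and choose $j$ with $y_j\ne0$. Then
\[
 (y_i+\varepsilon y_j)(z_i+\varepsilon z_j)=\varepsilon y_jz_i+\varepsilon^2y_jz_j>0
\]
for every small $\varepsilon$ with the sign of $y_jz_i$. Some such $p_{ij}(\varepsilon)$ lies in $P$, contrary to the choice of $x$. The case $z_i=0\neq y_i$ is symmetric, because the $w_i$ also span $\R^{d+1}$.
\end{proof}

\end{document}
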